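\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\begin{frontmatter}

\title{On the general solution to the periodic Benjamin-Ono equation with discrete Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the periodic Benjamin-Ono equation with discrete Laplacian for every $0<q<1$ and all positive initial data, including measures. We construct global coordinates $a_1,\epsilon_1,\epsilon_2,\dots$ in which the flow is a rotation, and express all the integrals of motion in them. The formulas of Tutiya and Shiraishi are the limit $q\to0$. These coordinates give action-angle variables, and the Bohr-Sommerfeld rule reproduces the eigenvalues of the Macdonald operators exactly. For complex $q$ and complex data we obtain an explicit solution formula, and prove the conjecture of Shiraishi and Tutiya on the integrals of the $N$-soliton solutions. We also show that a nonzero real solution is smooth for all time if and only if its initial value has no zero.
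\end{abstract}

\end{frontmatter}

\section{Introduction}

In \cite{TS}, Tutiya and Shiraishi studied the periodic Benjamin-Ono (BO) equation with discrete Laplacian, a degeneration of the doubly periodic equation of \cite{ST1}. For a function $\eta(z)=\sum_{n\in\mathbb Z}\eta_nz^{-n}$ on the unit circle and a parameter $|q|<1$, it reads
\begin{equation}\label{BO}
\frac{\partial}{\partial t}\eta(z)=\eta(z)\sum_{l\ne0}\sgn(l)(1-q^{|l|})\eta_{-l}z^l .
\end{equation}
They solved it for $q=0$. The aim of the present paper is to solve it for $q\neq0$.

The equation is a classical limit of the Macdonald theory \cite{Mac}. Write $\eta(z)=\varepsilon\exp(\sum_{n\ne0}\alpha_nz^{-n})$. Then (\ref{BO}) is $\partial_t\eta=\{\eta_0,\eta\}$ for the bracket
\begin{equation}\label{PB}
\{\alpha_m,\alpha_n\}=\sgn(m)(1-q^{|m|})\delta_{m+n,0},
\end{equation}
and it has the integrals of motion
\begin{equation}\label{Ik}
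I_k=\oint\!\cdots\!\oint\prod_{1\le i<j\le k}\frac{z_i-z_j}{z_i-qz_j}\,\prod_{i=1}^k\eta(z_i)\frac{dz_i}{2\pi\ii z_i},
\end{equation}
taken over unit circles. Let $\mathsf t=e^\hbar$ be the second Macdonald parameter. The quantum counterpart of $I_k$ has the eigenvalues \cite{S,FHHSY}
\begin{equation}\label{Mac}
q^{-k(k-1)/2}(q;q)_k\,e_k(\varepsilon\mathsf t^{-\lambda_1},\varepsilon q\mathsf t^{-\lambda_2},\varepsilon q^2\mathsf t^{-\lambda_3},\dots).
\end{equation}
Here $\lambda$ is a partition, $e_k$ is the elementary symmetric function, and $(q;q)_k=\prod_{j=1}^k(1-q^j)$. Solutions are conveniently written through tau functions $\tau_\pm(z)=1+O(z^{\pm1})$ as
\begin{equation}\label{etatau}
\eta(z)=\varepsilon\,\frac{\tau_-(z/q)\,\tau_+(qz)}{\tau_-(z)\,\tau_+(z)} .
\end{equation}

For $q=0$, polynomial tau functions with finitely many parameters $\epsilon_{\pm n}$ are constructed in \cite{TS}, and the main theorem there is
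\begin{equation}\label{TSthm}
I_k=\eta_0^k\prod_{l=1}^{k-1}(1-\epsilon_l\epsilon_{-l})^{k-l}.
\end{equation}
For $q\ne0$, that paper computes $I_1$ and $I_2$ on one- and two-soliton solutions, and leaves their resemblance to (\ref{Mac}) unexplained. The formula for all $I_k$ on $N$ solitons is Conjecture 3.1 of \cite{ST2}. Later, Nazarov and Sklyanin \cite{NS} found a Lax operator for the quantum system, and Zabrodin and Zotov \cite{ZZ} related pole solutions of the equation of \cite{ST1} to the Ruijsenaars-Schneider model. We know of no earlier proof of the conjecture, and of no solution of the initial value problem for $q\ne0$.

One is led to ask whether the parameters $\epsilon_n$ survive for $q\ne0$, whether they describe all solutions, and why (\ref{Mac}) appears. We answer these questions for the real form of (\ref{BO}), in which $0<q<1$, $\eta$ is real and $t=\ii s$ with $s\in\mathbb R$. Our main result, Theorem \ref{main}, is that positive measures $\eta$ of infinite support correspond bijectively to the data $a_1>0$, $|\epsilon_n|<1$ $(n\ge1)$, in such a way that
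\begin{gather*}
I_k=q^{-k(k-1)/2}(q;q)_k\,e_k(a_1,a_2,\dots),\qquad a_{n+1}=qa_n(1-|\epsilon_n|^2),\\
\epsilon_n(t)=\epsilon_n(0)\,e^{(1-q)(a_1+\dots+a_n)t}.
\end{gather*}
No decay of the $\epsilon_n$ is required. For complex data we do not construct global coordinates, but we deduce a solution formula and the conjecture of \cite{ST2}.

The plan is the following. In \S2 we write the $I_k$ as the coefficients of a Fredholm determinant. In \S3 we prove the main theorem. In \S4 we find the tau functions and treat the $N$-soliton solutions. In \S5 we determine which real solutions stay smooth. In \S6 we compute the Poisson brackets of the $\epsilon_n$ and recover (\ref{Mac}).

Several ideas come from the ordinary BO equation. Our model is the construction of Birkhoff coordinates by G\'erard and Kappeler \cite{GK}, from which we take the use of the shift operator and the normalization of eigenfunctions. The solution formula is the analogue of G\'erard's \cite{G}. The completeness argument in Step 1 of \S3 has an additive counterpart in the work of G\'erard and Pushnitski \cite{GP}. Exactness of the Bohr-Sommerfeld rule for BO is due to Moll \cite{Mo}. At $q=0$ the $-\epsilon_n$ are Verblunsky coefficients, so Theorem \ref{main}(i) and Proposition \ref{reg} deform classical theorems on orthogonal polynomials \cite{Si}. The real form of (\ref{BO}) at $q=0$ is the Constantin-Lax-Majda equation, whose blow-up at zeros \cite{CLM} is extended in \S5.

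\section{Integrals of motion for general $q$}

Let $0<|q|<1$ and fix $q^{1/2}$. Let $X$ be the Banach space of sequences $(\eta_n)_{n\in\mathbb Z}$ with norm $\|\eta\|=\sum|q|^{|n|/2}|\eta_n|$. A measure $\mu$ on the circle is regarded as the element $\eta_n=\int z^nd\mu$ of $X$.

Let $\cH$ be the Hardy space, with orthonormal basis $\one,z,z^2,\dots$ and inner product linear in the first argument. Let $\Pi$ be the orthogonal projection of $L^2$ onto $\cH$. Put $Sf(z)=zf(z)$ and $Qf(z)=f(qz)$. For $\eta\in X$ set
\[
K=\eta_0Q+\sum_{n>0}q^{n/2}(\eta_{-n}S^nQ+\eta_nQS^{*n}).
\]
The trace norm of $K$ is at most $\|\eta\|/(1-|q|)$, and
\begin{equation}\label{K}
K_{ij}:=\langle Kz^j,z^i\rangle=q^{(i+j)/2}\eta_{j-i},\qquad S^*KS=qK .
\end{equation}
If $\eta$ is a bounded function, then $K=Q^{1/2}TQ^{1/2}$ with $Tf=\Pi(\eta f)$. The operator $K$ is a classical relative of the Lax operator of \cite{NS}.

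For a bounded operator $Y$ and $k\ge0$, the Leibniz rule gives
\begin{equation}\label{Leib}
\frac{d}{dt}\Big|_{t=0}q^{-k/2}\langle K(Se^{-tY})^k\one,\one\rangle
=-\sum_{j=0}^{k-1}\sum_{i\ge0}Y_{ij}\,q^{(i-j)/2}\eta_{k-j+i}.
\end{equation}
We write $l_+=\max(l,0)$.

\begin{proposition}\label{ode}
For $\eta\in L^2$, equation (\ref{BO}) is the system
\begin{equation}\label{F}
\partial_t\eta_k=F_k(\eta):=\sum_{l\in\mathbb Z}\bigl(q^{(k+l)_+}-q^{l_+}\bigr)\eta_{-l}\eta_{k+l}.
\end{equation}
The map $F$ is a bounded quadratic map of $X$ into itself. For $k\ge0$,
\begin{equation}\label{F2}
F_k(\eta)=-(1-q)\sum_{j=0}^{k-1}\sum_{i\ge0}q^i\eta_{j-i}\eta_{k-j+i},
\end{equation}
which is (\ref{Leib}) with $Y=(1-q)K$.
\end{proposition}

\begin{proof}
We have $\sgn(l)(1-q^{|l|})=q^{(-l)_+}-q^{l_+}$. Take the coefficient of $z^{-k}$ in (\ref{BO}) and substitute $l\to-k-l$ in the part containing $q^{(-l)_+}$. This gives (\ref{F}).

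The coefficient of $\eta_m\eta_n$ in $F_{m+n}$ is $q^{n_+}-q^{(-m)_+}$. It vanishes if $m>0>n$. Its modulus is at most $2|q|^{\min(|m|,|n|)}$ if $m<0<n$, and at most $2$ otherwise. In all cases it is at most $2|q|^{(|m|+|n|-|m+n|)/2}$, so $\|F(\eta)\|\le2\|\eta\|^2$.

Finally, put $l=i-j$ in (\ref{F2}) and sum over $l_+\le i<k+l$ to obtain (\ref{F}).
\end{proof}

We take (\ref{F}) as the meaning of (\ref{BO}) on $X$. By Picard's theorem, each initial value in $X$ has a unique local solution, which is analytic in $t$.

\begin{proposition}\label{fred}
For every complex measure $\eta$,
\[
\det(1+uK)=1+\sum_{k\ge1}\frac{q^{k(k-1)/2}}{(q;q)_k}I_k\,u^k .
\]
\end{proposition}

\begin{proof}
The computation is a standard one for integrals of this type; compare \cite{BC}. Let $\eta$ be a Laurent polynomial. Then $\det(1+uK)=\det(1+uQT)$ is the Fredholm determinant of the kernel $\eta(w)/(1-qz/w)$ on the circle. Put $W=\prod_{i\ne j}(z_i-z_j)/(z_i-qz_j)$. Cauchy's determinant and \cite[III (1.4)]{Mac} give
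\begin{gather*}
\det\Bigl(\frac1{1-qz_i/z_j}\Bigr)_{i,j=1}^k=\frac{q^{k(k-1)/2}}{(1-q)^k}W,\\
\sum_{\pi\in\mathfrak S_k}\prod_{i<j}\frac{z_{\pi(i)}-z_{\pi(j)}}{z_{\pi(i)}-qz_{\pi(j)}}=\frac{(q;q)_k}{(1-q)^k}W .
\end{gather*}
Comparing the Fredholm series with the symmetrization of (\ref{Ik}) proves the claim. For a measure, pass to the limit along its Fej\'er means, which converge both weakly and in $X$.
\end{proof}

\section{The case $0<q<1$}

Let $0<q<1$. Let $\cM$ be the set of finite positive measures on the circle with infinite support. Since $|\eta_n|\le\eta_0$, weak convergence in $\cM$ is the same as convergence in $X$. Let $\mathbb D$ be the open unit disc and $\mathbb N=\{1,2,\dots\}$.

Given $a_1>0$ and $\epsilon=(\epsilon_n)\in\mathbb D^{\mathbb N}$, set $\epsilon_{-n}=\bar\epsilon_n$ and
\begin{equation}\label{a}
a_{n+1}=qa_n(1-\epsilon_n\epsilon_{-n}).
\end{equation}
Define $w_m$ and $\kappa_n>0$ by
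\[
w_m=(1-q)\prod_{j\ne m}\frac{a_m-qa_j}{a_m-a_j},\qquad
\kappa_n^2=\frac{(1-q)qa_n}{a_n-a_{n+1}}\prod_{j\ne n,n+1}\frac{a_{n+1}-qa_j}{a_{n+1}-a_j},
\]
so that $w_{n+1}=\kappa_n^2(1-a_{n+1}/(qa_n))=\kappa_n^2|\epsilon_n|^2$. In $\ell^2(\mathbb N)$, with standard basis $\delta_m$, put
\begin{gather}
x=(\sqrt{w_1},\kappa_1\epsilon_1,\kappa_2\epsilon_2,\dots),\nonumber\\
g_n=\delta_{n+1}+\frac{qa_n\bar\epsilon_n}{\kappa_n}\sum_{m\ne n+1}\frac{x_m}{qa_n-a_m}\,\delta_m ,\label{g}
\end{gather}
and define operators by $\Lambda\delta_n=a_n\delta_n$ and $V\delta_n=g_n/\|g_n\|$. The Lemma below shows that these definitions make sense.

\begin{theorem}\label{main}
(i) The formula
\[
\eta_k=\bar\eta_{-k}=q^{-k/2}\langle\Lambda V^kx,x\rangle\qquad(k\ge0)
\]
defines a homeomorphism of $(0,\infty)\times\mathbb D^{\mathbb N}$, with the product topology, onto $\cM$. The $a_n$ are the eigenvalues of $K$.

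(ii) For all $k\ge1$,
\begin{equation}\label{Imain}
I_k=q^{-k(k-1)/2}(q;q)_k\,e_k(a_1,a_2,\dots).
\end{equation}

(iii) The solution of (\ref{BO}) with initial value in $\cM$ exists and lies in $\cM$ for all $t\in\ii\mathbb R$. Along it the $a_n$ are constant, and
\begin{equation}\label{flow}
\epsilon_{\pm n}(t)=\epsilon_{\pm n}(0)\,e^{\pm(1-q)(a_1+\dots+a_n)t}.
\end{equation}
\end{theorem}

\begin{proof}
Consider triples $(K,S,v)$ on an infinite-dimensional Hilbert space. Call a triple \emph{admissible} if $K$ is positive, injective and of trace class, $v$ is a unit vector, $S$ is an isometry with range $v^\perp$, and $S^*KS=qK$. We classify admissible triples up to unitary equivalence in two ways.

\emph{Step 1: by measures.} For $\mu\in\cM$ we have $\langle Kf,f\rangle=\int|f(q^{1/2}z)|^2d\mu$. This is positive for $f\ne0$, because $f(q^{1/2}z)$ has finitely many zeros on the circle. So $(K,S,\one)$ is admissible.

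Conversely, let $(K,S,v)$ be admissible. The vectors $S^jv$, $j\ge0$, are orthonormal. If $h$ is orthogonal to all of them, then $h=S^jS^{*j}h$ for every $j$, and
\[
\langle Kh,h\rangle=q^j\langle KS^{*j}h,S^{*j}h\rangle\to0 .
\]
Thus $h=0$, and the $S^jv$ form a basis. By $S^*KS=qK$, the matrix of $K$ in this basis has the form (\ref{K}), with
\begin{equation}\label{mom}
\eta_k=\bar\eta_{-k}=q^{-k/2}\langle KS^kv,v\rangle\qquad(k\ge0).
\end{equation}
All finite sections of $(\eta_{j-i})$ are positive definite. By Herglotz's theorem the $\eta_k$ are the moments of a unique $\mu\in\cM$. Hence (\ref{mom}) is a bijection from the equivalence classes onto $\cM$.

\emph{Step 2: by coordinates.} Let $(K,S,v)$ be admissible. Let $a_1\ge a_2\ge\dots>0$ be the eigenvalues of $K$, with orthonormal eigenvectors $f_n$. The compression $K'$ of $K$ to $v^\perp$ has the eigenvalues $qa_n$ and the eigenvectors $Sf_n$. The min-max principle gives $a_{n+1}\le qa_n$, so the $a_n$ are simple. By Cramer's rule,
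\begin{equation}\label{cramer}
\langle(u-K)^{-1}v,v\rangle=\frac{\det(1-K'/u)}{u\det(1-K/u)} .
\end{equation}
The right side equals
\[
G(u):=\frac1u\prod_{j\ge1}\frac{u-qa_j}{u-a_j}.
\]
Taking residues, we get $|\langle v,f_m\rangle|^2=w_m$. By part (b) of the Lemma, the coordinate vector of $Sf_n$ in the basis $(f_m)$ is a multiple of $g_n$. In particular $\langle Sf_n,f_{n+1}\rangle\ne0$. Since also $w_1>0$, there is exactly one choice of phases with
\[
\langle v,f_1\rangle>0,\qquad\langle Sf_n,f_{n+1}\rangle>0\quad(n\ge1).
\]
With this choice set $\epsilon_n=\langle v,f_{n+1}\rangle/\kappa_n$. Then (\ref{a}) holds, so $|\epsilon_n|<1$, and in the basis $(f_m)$ the triple is $(\Lambda,V,x)$.

Conversely, for any $(a_1,\epsilon)$ the Lemma shows that $(\Lambda,V,x)$ is admissible. Its normalized eigenvectors are the $\delta_n$, so its coordinates are $(a_1,\epsilon)$. Together with Step 1, this gives the bijection in (i).

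\emph{Step 3: continuity.} The operator $K$ is norm continuous in $\mu$, and its eigenvalues are simple. So $a_n$, $f_n$ and $\epsilon_n$ are continuous in $\mu$. In the other direction, use $a_m\le a_1q^{m-1}$, $|x_m|^2\le q^{m-1}$, and $|qa_n-a_m|\ge q(1-q)a_n$ for $m\ne n+1$. By dominated convergence, $\Lambda$, $x$ and each $g_n$ are norm continuous in $(a_1,\epsilon)$. Thus the isometry $V$ is strongly continuous, and each $\eta_k$ is continuous. This proves (i), and (ii) follows from Proposition \ref{fred}.

\emph{Step 4: the flow.} For real $\theta_n$ define a unitary operator by $Df_n=e^{-\ii\theta_n}f_n$. The triple $(K,SD,\one)$ is admissible, and its normalized eigenvectors are $e^{-\ii(\theta_1+\dots+\theta_{n-1})}f_n$. Therefore the substitution
\begin{equation}\label{rot}
\epsilon_n\mapsto e^{\ii(\theta_1+\dots+\theta_n)}\epsilon_n
\quad\text{acts as}\quad
\eta_k\mapsto q^{-k/2}\langle K(SD)^k\one,\one\rangle\quad(k\ge0).
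\end{equation}
Formula (\ref{flow}) defines a continuous one-parameter group on $\cM$, which corresponds to $D=e^{-(1-q)tK}$. By Proposition \ref{ode}, its orbits satisfy $\partial_t\eta_k=F_k(\eta)$ for $k\ge0$ at $t=0$, and hence at all $t\in\ii\mathbb R$ by the group property. The case $k<0$ follows from $F_{-k}=-\overline{F_k}$ on $\cM$. The orbits are continuous in $X$, so they solve the integral form of (\ref{F}) in $X$. Uniqueness gives (iii).
\end{proof}

\begin{lemma}
Let $0<a_{n+1}\le qa_n$ for all $n\geq1$.

(a) The numbers $w_m$ and $\kappa_n$ are continuous in $(a_j)$ for the product topology. Moreover $w_1>0$, and
\[
0\le w_m\le q^{m-1},\quad\sum_mw_m=1,\quad\kappa_n^2\ge(1-q)^2q^n,\quad G(u)=\sum_m\frac{w_m}{u-a_m}.
\]

(b) Let $x$ be any vector with $|x_m|^2=w_m$, and define $g_n$ by (\ref{g}) with $\epsilon_n=x_{n+1}/\kappa_n$. Then the $g_n$ form an orthogonal basis of $x^\perp$, and the compression $\Lambda'$ of $\Lambda$ to $x^\perp$ satisfies $\Lambda'g_n=qa_ng_n$.
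\end{lemma}

\begin{proof}
(a) Put $d=|j-m|$. The factor $(a_m-qa_j)/(a_m-a_j)$ lies in
\[
\Bigl[1,\frac{1-q^{d+1}}{1-q^d}\Bigr]\ \text{ if }j>m,\qquad
\Bigl[q\,\frac{1-q^{d-1}}{1-q^d},\,q\Bigr]\ \text{ if }j<m .
\]
The products of these bounds telescope. This gives uniform convergence, continuity and the inequalities. Now truncate the product in $G$ at $j=N$. The resulting rational function has the residue $q^N$ at $0$, and the truncated $w_m$ at $a_m$. These residues sum to $1$, and the truncated $w_m$ also lie in $[0,q^{m-1}]$. Let $N\to\infty$ in the partial fraction expansion.

(b) If $\epsilon_n=0$, then $g_n=\delta_{n+1}\perp x$ and $a_{n+1}=qa_n$. If $\epsilon_n\ne0$, then $qa_n-a_{n+1}=qa_n|\epsilon_n|^2$ gives
\begin{equation}\label{gres}
g_n=qa_n\bar\epsilon_n\kappa_n^{-1}(qa_n-\Lambda)^{-1}x .
\end{equation}
This vector is orthogonal to $x$ because $G(qa_n)=0$, and $(\Lambda-qa_n)g_n\in\mathbb Cx$. In both cases $\Lambda'g_n=qa_ng_n$. By (a) and Cramer's rule (\ref{cramer}) for $(\Lambda,x)$, we have $\det(1-\Lambda'/u)=\prod_j(1-qa_j/u)$. As $\Lambda'$ is positive and injective, its eigenvalues are exactly the $qa_n$, each simple. So the $g_n$ are orthogonal and complete.
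\end{proof}

\begin{remark}
The flow is also global for positive measures of finite support. Indeed, they are limits in $X$ of elements of $\cM$, and on positive measures $\|\eta\|$ is bounded by a multiple of the conserved quantity $\eta_0$.
\end{remark}

Step 4 also yields the general solution for complex data.

\begin{corollary}
Let $q$ be complex with $0<|q|<1$, and let $K$ be the operator of any initial value in $X$. As long as the solution exists, we have for $k\ge0$
\begin{align*}
\eta_k(t)&=q^{-k/2}\bigl\langle K(Se^{-(1-q)tK})^k\one,\one\bigr\rangle,\\
\eta_{-k}(t)&=q^{-k/2}\bigl\langle(e^{(1-q)tK}S^*)^kK\one,\one\bigr\rangle .
\end{align*}
\end{corollary}

\begin{proof}
Both sides are analytic in $t$, and their Taylor coefficients at $t=0$ are continuous polynomials on $X$. So it suffices to compare these coefficients on Laurent polynomials of each fixed degree. There they are polynomial in the $\eta_n$ and holomorphic in $q^{1/2}\in\mathbb D\setminus\{0\}$. By (\ref{rot}) and its complex conjugate, they agree when $0<q^{1/2}<1$ and $\eta>0$ on the circle. Such $\eta$ form an open subset of the real form $\eta_{-n}=\bar\eta_n$, so the coefficients agree identically.
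\end{proof}

\section{Tau functions and special solutions}

We return to $0<q<1$ and the coordinates of Theorem \ref{main}. For $i\ne j$ define $A_{ij}=A_{ji}\ge0$ by
\begin{equation}\label{A}
A_{ij}^2=\frac{(a_i-qa_j)(a_i-q^{-1}a_j)}{(a_i-a_j)^2}=1-\frac{(1-q)^2a_ia_j}{q(a_i-a_j)^2}.
\end{equation}
From (\ref{a}) we get $0<1-A_{ij}^2\le q^{|i-j|-1}$ and $A_{n,n+1}=B_n|\epsilon_n|$, where
\[
B_n=\frac{\sqrt{a_n(a_n-qa_{n+1})}}{a_n-a_{n+1}}\in\Bigl[1,\frac1{1-q}\Bigr].
\]
To $1\le i_1<\dots<i_r$ we attach the set of integers $\Gamma=(i_{r-1},i_r]\cup(i_{r-3},i_{r-2}]\cup\cdots$, with $i_0=0$. Every finite $\Gamma\subset\mathbb N$ arises exactly once: the $i_k$ are those $n\geq1$ for which exactly one of $n,n+1$ lies in $\Gamma$. Set
\[
C_{i_1\dots i_r}=B_{i_1}\cdots B_{i_r}\prod_{i\in\Gamma,\ j\in\mathbb N\setminus\Gamma,\ |i-j|>1}A_{ij}.
\]
These numbers are continuous in $\epsilon$ and lie in $(0,(1-q)^{-r}]$.

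\begin{proposition}\label{tau}
Let $\sum|\epsilon_n|<\infty$. Put $E_m=\epsilon_mz^m$ for $m\ne0$, and
\begin{equation}\label{taupm}
\tau_\pm(z)=1+\sum_{r\ge1}\ \sum_{i_1<\dots<i_r}C_{i_1\dots i_r}\,E_{\pm i_r}E_{\mp i_{r-1}}E_{\pm i_{r-2}}\cdots,
\end{equation}
where each term has $r$ factors $E$. Then
\begin{equation}\label{LY}
|\tau_+(z)|\ge\prod_{n\geq1}(1-A_{n,n+1})>0\qquad(|z|\le1).
\end{equation}
The measure with coordinates $(a_1,\epsilon)$ has the density (\ref{etatau}), with
\begin{equation}\label{eps}
\varepsilon=a_1\prod_{n\ge1}(1-\epsilon_n\epsilon_{-n}).
\end{equation}
\end{proposition}

\begin{proof}
The series for $\tau_+$ is dominated on $|z|\le1$ by $\prod(1+|\epsilon_n|/(1-q))$, and $\tau_-(z)=\overline{\tau_+(1/\bar z)}$. Write $\epsilon_n=|\epsilon_n|\omega_n$ with $|\omega_n|=1$, and put $\omega_0=1$. Then
\begin{equation}\label{ising}
\tau_+(z)=\sum_{\Gamma\text{ finite}}\ \prod_{i\in\Gamma}z\omega_i\bar\omega_{i-1}\prod_{i\in\Gamma,\ j\in\mathbb N\setminus\Gamma}A_{ij}.
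\end{equation}

\emph{Step 1: the lower bound.} The Lee-Yang theorem \cite{LY} states that for symmetric $A_{ij}\in[-1,1]$ the polynomial
\[
P_n(\zeta_1,\dots,\zeta_n)=\sum_{\Gamma\subset\{1,\dots,n\}}\ \prod_{i\in\Gamma}\zeta_i\prod_{i\in\Gamma,\ j\in\{1,\dots,n\}\setminus\Gamma}A_{ij}
\]
has no zero in $\mathbb D^n$. Let $Z_n$ be the part of (\ref{ising}) with $\Gamma\subset\{1,\dots,n\}$. It is the value of $P_n$ at $\zeta_i=z\omega_i\bar\omega_{i-1}\prod_{j>n}A_{ij}\in\mathbb D$. As a function of $\zeta_n$ alone, $P_n$ is affine, has no zero in $\mathbb D$, and equals $Z_{n-1}$ at $0$. Hence $|Z_n-Z_{n-1}|\le A_{n,n+1}|Z_{n-1}|$. Since $Z_0=1$, this gives (\ref{LY}).

\emph{Step 2: the density for finitely many parameters.} Suppose that $\epsilon_n\ne0$ exactly for $n\le N$. Put $\Theta=f_{N+1}=\sum\Theta_mz^m$. By (\ref{g}), $f_{N+1+k}=z^k\Theta$ for $k\ge0$. So $\Theta$ is inner and $\Theta\cH$ has codimension $N$. Thus $\Theta$ is a Blaschke product of degree $N$. Its zeros are the eigenvalues of the compression of $S$ to $(\Theta\cH)^\perp$, that is, of $V_N=(V_{mn})_{m,n\le N}$. Set
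\[
\tilde\tau_+(z)=\det(1-q^{-1/2}zV_N^*),\qquad\tilde\tau_-(z)=\overline{\tilde\tau_+(1/\bar z)} .
\]
Then, with a constant $c\neq0$,
\[
\Theta(q^{1/2}z)=c\,q^{N/2}z^N\frac{\tilde\tau_-(z)}{\tilde\tau_+(qz)},\qquad
\Theta(q^{-1/2}z)=c\,q^{-N/2}z^N\frac{\tilde\tau_-(z/q)}{\tilde\tau_+(z)} .
\]
Pair the equation $Kz^k\Theta=a_{N+1}q^kz^k\Theta$ with $z^j$ and put $m=j-k$. We obtain
\[
\int z^{-m}\Theta(q^{1/2}z)\,d\mu=a_{N+1}q^{-m/2}\Theta_m\qquad(m\in\mathbb Z),
\]
where $\Theta_m=0$ for $m<0$. By the theorem of F. and M. Riesz, the measure $\Theta(q^{1/2}z)\mu$ is absolutely continuous, so its Fourier coefficients tend to $0$. Hence the rational function $\Theta(q^{-1/2}z)$ has no pole in $|z|\le1$. By reflection, $\Theta(q^{1/2}z)$ has no zero on the circle. Therefore $\mu$ has the density $a_{N+1}\Theta(q^{-1/2}z)/\Theta(q^{1/2}z)$. This is (\ref{etatau}) for $\tilde\tau_\pm$, with $\varepsilon=q^{-N}a_{N+1}$ as in (\ref{eps}).

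\emph{Step 3: $\tilde\tau_+=\tau_+$.} By (\ref{gres}), for $n\le N$ we have $V_{mn}=x_my_n/(qa_n-a_m)$. Here $y_n$ has the phase $\bar\omega_n$, and
\[
|y_n|^2=-\frac1{G'(qa_n)}=q(1-q)a_n^2\prod_{j\ne n}\frac{a_n-q^{-1}a_j}{a_n-a_j}.
\]
Since $x_n=\omega_{n-1}\sqrt{w_n}$, it follows that
\begin{equation}\label{b}
b_n:=-q^{-1/2}\,\overline{V_{nn}}=\omega_n\bar\omega_{n-1}\prod_{j\in\mathbb N,\ j\ne n}A_{nj}.
\end{equation}
Cauchy's formula gives $\det(V_{ij})_{i,j\in\Gamma}=\prod_{i\in\Gamma}V_{ii}\prod_{i<j\text{ in }\Gamma}A_{ij}^{-2}$. Expanding $\tilde\tau_+$ in principal minors, we find
\begin{equation}\label{sol}
\tilde\tau_+(z)=\sum_{\Gamma\subset\{1,\dots,N\}}z^{|\Gamma|}\prod_{i\in\Gamma}b_i\prod_{i<j\text{ in }\Gamma}A_{ij}^{-2}.
\end{equation}
This equals (\ref{ising}), whose terms with $\max\Gamma>N$ vanish.

\emph{Step 4: the general case.} Define $\epsilon^{(N)}$ by setting the entries of $\epsilon$ with $n>N$ to $0$, and replacing the zero entries with $n\le N$ by $2^{-N}$. These sequences have the summable majorant $|\epsilon_n|+2^{-n}$. So their tau functions converge to $\tau_+$ uniformly on $|z|\le1$, and the constants (\ref{eps}) converge. By (\ref{LY}) the densities converge uniformly to (\ref{etatau}). By Theorem \ref{main}(i) the limit has the coordinates $(a_1,\epsilon)$.
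\end{proof}

\begin{remark}
Let $q\to0$ with $a_1$ and $\epsilon$ fixed. Then $C_{i_1\dots i_r}\to1$, and (\ref{taupm}) with (\ref{flow}) becomes the solution of \cite{TS}. Also $\eta_0\to a_1$, and only the term $a_1\cdots a_k$ of (\ref{Imain}) survives, which gives (\ref{TSthm}). Relation (\ref{eps}) says that $q^{1-n}a_n$ tends to the geometric mean of $\eta$. Asymptotics of this kind go back to Parfenov \cite{P}.
\end{remark}

Formula (\ref{sol}) is rational in its parameters. Now let $q\ne0$, $\varepsilon$, $a_1,\dots,a_N$ and $b_1,\dots,b_N$ be complex numbers for which the following expressions are finite. Define $\tau_+$ by the right side of (\ref{sol}). Define $\tau_-$ by the same sum with $z$ and $b_i$ replaced by $z^{-1}$ and $d_i/b_i$, where
\[
d_i=\frac{a_i-q^{N-1}\varepsilon}{a_i-q^N\varepsilon}\prod_{j\le N,\ j\ne i}A_{ij}^2 .
\]
With $b_i$ proportional to $e^{(1-q)a_it}$, these are the $N$-soliton tau functions of \cite{ST2}. Define $\eta$ by (\ref{etatau}).

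To give (\ref{Ik}) a meaning, the contours must separate the poles. Call the circles $|z_j|=r_j$ \emph{separating} if each has the zeros of $\tau_-$ strictly inside and those of $\tau_+$ strictly outside, and $|q|r_j<r_i$ for $i<j$. For $|q|<1$ the unit circles are separating exactly when $\tau_\pm$ have no zeros in $|z^{\pm1}|\le1$.

\begin{theorem}\label{conj}
If $I_k$ is computed on separating circles, then
\[
I_k=q^{-k(k-1)/2}(q;q)_k\,e_k(a_1,\dots,a_N,\varepsilon q^N,\varepsilon q^{N+1},\dots).
\]
The right side is a Laurent polynomial in $q$, and is read as such for $|q|\ge1$.
\end{theorem}

\begin{proof}
First let $\tau_\pm$ be arbitrary polynomials in $z^{\pm1}$ of degree at most $N$ with constant term $1$. Let $\Omega$ be the open set of $(q,\varepsilon,\tau_+,\tau_-)$ that admit separating circles. It is connected, since $\tau_\pm(c^{\pm1}z)$ tends to $1$ within $\Omega$ as $c$ decreases from $1$ to $0$. The allowed vectors $(\log r_j)$ form a convex set. So $I_k$ does not depend on the circles, and is holomorphic on $\Omega$.

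We claim that $I_k$ is rational. Consider the open subset $\Omega_0$ where $|q|<1$ and the unit circles are separating. The monic polynomials $p=z^N\tau_-(z)$ and $\tilde p=z^N\tau_-(z/q)$ then have all their zeros in $\mathbb D$. For $h\in\cH$, (\ref{etatau}) gives
\[
TQ(\tilde ph/\tau_+)=\varepsilon q^N\,\tilde p\,(Qh)/\tau_+ .
\]
So $\tilde p\cH$ is invariant under $TQ$, and
\[
\det(1+uK)=\det(1+uL)\prod_{j\ge N}(1+u\varepsilon q^j),
\]
where $L$ is the operator induced by $TQ$ on $\cH/\tilde p\cH=\mathbb C[z]/(\tilde p)$. We have $TQz^j=q^j(z^j\eta-U_j/p)$, where $U_j$ is the remainder of $\varepsilon z^j\tilde p(z)\tau_+(qz)/\tau_+(z)$ modulo $p$. Thus the matrix of $L$ is obtained by dividing by monic polynomials and inverting $\tau_+$ modulo $p$ and $\tilde p$. By Proposition \ref{fred}, $\Delta I_k=P$ on $\Omega_0$, where $\Delta$ and $P$ are polynomials in $q$, $\varepsilon$ and the coefficients of $\tau_\pm$, and $\Delta$ has no zero in $\Omega_0$. This identity extends to $\Omega$.

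Now insert the soliton tau functions, and let $R$ be the right side in the theorem. Consider the parameters with $0<q<1$, $0<a_{i+1}<qa_i$ and $|b_i|^2=d_i$ for $i\le N$, where $a_{N+1}=\varepsilon q^N$. When $a_j=\varepsilon q^{j-1}$ for $j>N$, the product $\prod_{j\in\mathbb N,\,j\ne i}A_{ij}^2$ telescopes to $d_i$. So by (\ref{b}) these are exactly the parameters of Steps 2 and 3 above. They lie in $\Omega_0$, and Theorem \ref{main}(ii) gives $P=\Delta R$ there.

On this set each $b_i$ runs over a circle, and $(q,\varepsilon,a_1,\dots,a_N)$ runs over a real open set. The set is therefore Zariski dense, and $P=\Delta R$ holds as an identity of rational functions. Hence $I_k=R$ where $\Delta\ne0$, and by continuity wherever separating circles exist.
\end{proof}

\begin{remark}
Conjecture 3.1 of \cite{ST2} consists of this formula and a companion for integrals $\bar I_k$. These are obtained from $I_k$ by replacing $q$, $\varepsilon$, $\tau_\pm(z)$ with $q^{-1}$, $\varepsilon^{-1}$, $\tau_\pm(q^{\pm1/2}z)$. This is the substitution $(q,\varepsilon,a_i,b_i)\to(q^{-1},\varepsilon^{-1},a_i^{-1},q^{1/2}b_i)$, which fixes $A_{ij}^2$ and multiplies $d_i$ by $q$. So Theorem \ref{conj} proves both formulas, whenever the integrals are defined by separating circles.
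\end{remark}

\section{Smooth solutions and blow-up}

Let $0<q<1$ and $\sigma>1/2$. The Sobolev space $H^\sigma$ on the circle is a Banach algebra, so (\ref{BO}) is an ordinary differential equation in it. For $t=\ii s$ the flow preserves real-valuedness.

\begin{proposition}\label{reg}
A measure in $\cM$ has a strictly positive density in $H^\sigma$ if and only if $\sum n^{2\sigma}|\epsilon_n|^2<\infty$. If $0\leq\rho_n<1$ and $\sum n^{2\sigma}\rho_n^2<\infty$, then the map $\epsilon\mapsto\eta\in H^\sigma$ is continuous on $\{|\epsilon_n|\le\rho_n\}$ for the product topology.
\end{proposition}

\begin{proof}
Let $|\epsilon_n|\le\rho_n$ and $c=1/(1-q)$. Note that $\sum\rho_n<\infty$. Let $\nu_d$ be the sum of $c^r\rho_{i_1}\cdots\rho_{i_r}$ over $r\ge0$ and $i_1<\dots<i_r$ with $i_r-i_{r-1}+\dots=d$. Then $\sum_{d\geq0}\nu_d=\prod(1+c\rho_n)<\infty$. Separate the largest index in (\ref{taupm}). For $k\ge1$, the coefficient of $z^k$ in $\tau_+$ is then bounded by
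\[
c\,k^{-\sigma}\sum_{n\ge k}n^\sigma\rho_n\,\nu_{n-k}.
\]
By Young's inequality the last sum is square summable in $k$. Hence $\tau_+\in H^\sigma$, and it is continuous in $\epsilon$ by dominated convergence. By Proposition \ref{tau} the same holds for $\eta=\varepsilon|\tau_+(qz)/\tau_+(z)|^2>0$.

Conversely, let $\eta\in H^\sigma$ with $0<\eta\le M$. Then $K\le MQ$, so $a_{n+1}\le Mq^n$. The function $h=\varepsilon^{-1}\exp(-\sum_{n>0}\alpha_{-n}z^n)=\sum h_jz^j$ lies in $H^\sigma$ and satisfies $Th=\one$. The vectors $\varphi_n=a_n^{-1/2}Q^{1/2}f_n$ are orthonormal for $\langle T\cdot,\cdot\rangle$, and $\langle\one,f_n\rangle=a_n^{1/2}\langle Th,\varphi_n\rangle$. The lower bound on $\kappa_n$ gives
\[
|\epsilon_n|^2\le M(1-q)^{-2}|\langle Th,\varphi_{n+1}\rangle|^2 .
\]
Write $h=h'+h''$, where $h'$ contains the powers below $z^N$. For $h'$ use $\langle Th',\varphi_n\rangle=a_n^{1/2}\langle Q^{-1/2}h',f_n\rangle$, and for $h''$ use Bessel's inequality. We get
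\[
\sum_{n>2N}|\langle Th,\varphi_n\rangle|^2\le2Mq^N\sum_{j<N}|h_j|^2+2M\sum_{j\ge N}|h_j|^2 .
\]
Multiplying by $N^{2\sigma-1}$ and summing over $N$ gives $\sum n^{2\sigma}|\epsilon_n|^2<\infty$.
\end{proof}

\begin{theorem}\label{blow}
Let the initial value be real, not identically zero, and in $H^\sigma$. Let $t=\ii s$.

(i) If it has no zero on the circle, the solution exists in $H^\sigma$ for all $s\in\mathbb R$. It is bounded and almost periodic in $H^\sigma$.

(ii) If it has a zero, the maximal interval of existence in $H^\sigma$ is not $\mathbb R$. For $\eta_0\ne0$ its length is at most $2\pi/((1-q)|\eta_0|)$.
\end{theorem}

\begin{proof}
(i) By the symmetry $(\eta,s)\to(-\eta,-s)$ we may assume $\eta>0$. By Theorem \ref{main}(iii) and Proposition \ref{reg}, the solution is the continuous image in $H^\sigma$ of a linear flow on the compact torus $\{|\epsilon_n|=|\epsilon_n(0)|\}$.

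(ii) A zero $z_0$ of $\eta$ remains a zero by (\ref{BO}). Multiply (\ref{F2}) by $z^{-k}$ and sum over $k\ge1$. The sums converge absolutely, and
\[
\partial_t\sum_{n>0}\eta_nz^{-n}=-(1-q)\sum_{i\ge0}q^i\Bigl(\sum_{n\ge-i}\eta_nz^{-n}\Bigr)\Bigl(\sum_{n>i}\eta_nz^{-n}\Bigr).
\]
Put $R_i=\sum_{n>i}\eta_nz_0^{-n}$. At $z_0$ the first bracket is $\eta(z_0)-\bar R_i=-\bar R_i$, and $\operatorname{Re}R_0=-\eta_0/2$. So $y=\operatorname{Im}R_0$ satisfies
\[
\frac{dy}{ds}=(1-q)\sum_{i\ge0}q^i|R_i|^2\ge(1-q)\Bigl(y^2+\frac{\eta_0^2}4\Bigr).
\]
If $\eta_0\ne0$, the derivative of $\arctan(2y/|\eta_0|)$ is at least $(1-q)|\eta_0|/2$, which bounds the interval. If $\eta_0=0$, a solution on all of $\mathbb R$ must have $y\equiv0$. Then all $R_i$ vanish and $\eta\equiv0$, which was excluded.
\end{proof}

\section{Poisson brackets and the Macdonald spectrum}

Let $0<q<1$, and let $\cP$ be the set of strictly positive functions in the Sobolev space $H^1$, with the bracket (\ref{PB}).

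We first check that the brackets of our coordinates exist. By perturbation theory of simple eigenvalues, $a_n$ and $f_n$ extend real-analytically to a neighbourhood of each point of $\cM$ in $\{\eta\in X:\eta_{-k}=\bar\eta_k\}$. So do $\kappa_n$ and $\epsilon_n$, since the infinite product in $\kappa_n$ is a ratio of Fredholm determinants of $K$ with finitely many eigenvalues removed. The derivatives of these functions in $\eta_m$ are thus $O(q^{|m|/2})$. As $\partial\eta_m/\partial\alpha_l=\eta_{m-l}$, their Hamiltonian vector fields are smooth on $\cP$. The Jacobi identity holds for them because (\ref{PB}) has constant coefficients.

\begin{theorem}\label{poisson}
On $\cP$ we have, for $m,n\ge1$,
\[
\{\epsilon_{-m},\epsilon_n\}=\delta_{mn}(1-\epsilon_n\epsilon_{-n}),\qquad
\{\epsilon_m,\epsilon_n\}=\{\epsilon_{-m},\epsilon_{-n}\}=0 .
\]
Thus $J_n=-\log(1-|\epsilon_n|^2)$ and $\vartheta_n=\arg\epsilon_n$ are action-angle variables for the real bracket $\ii\{\cdot,\cdot\}$. In terms of the actions,
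\begin{equation}\label{aJ}
a_n=\varepsilon q^{n-1}\exp(J_n+J_{n+1}+\cdots).
\end{equation}
\end{theorem}

\begin{proof}
Formula (\ref{aJ}) follows from (\ref{a}) and (\ref{eps}).

Fix $m$, and write $a=a_m$ and $f_m=\sum c_jz^j$. The eigenvalue equation is
\begin{equation}\label{ev}
\sum_{i\ge0}q^{i/2}\eta_{i-j}c_i=a\,q^{-j/2}c_j\qquad(j\ge0).
\end{equation}
It shows that $\sum q^{-j/2}|c_j|<\infty$, so the sums below converge absolutely. First-order perturbation theory, with (\ref{ev}) or its conjugate, gives
\[
\frac{\partial a}{\partial\alpha_l}=\sum_{i,j\ge0}q^{(i+j)/2}\eta_{i-j-l}\,c_i\bar c_j=a\,q^{-|l|/2}\sum_{i-j=l}c_i\bar c_j .
\]
Hence
\[
\{\log a,\eta_k\}=\sum_{i,j\ge0}c_i\bar c_j\bigl(q^{(j-i)/2}-q^{(i-j)/2}\bigr)\eta_{k-j+i}.
\]
Let $k\ge0$. By the conjugate of (\ref{ev}), the sum containing $q^{(j-i)/2}$ equals $a\sum_{i\geq0}q^{-i-k/2}c_i\bar c_{i+k}$. By (\ref{ev}), so does the part $j\ge k$ of the sum containing $q^{(i-j)/2}$. These cancel. What remains is (\ref{Leib}) with $Y_{ij}=c_i\bar c_j$, that is, with $Y$ the projection onto $f_m$.

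The rotations (\ref{rot}) with $D=e^{-\ii\theta Y}$ are continuous curves in $\cP$ by Proposition \ref{reg}. As in Step 4 of \S3, they are therefore the integral curves of $\ii\{\log a_m,\cdot\}$. So $\{\log a_m,\epsilon_{\pm n}\}$ equals $\pm\epsilon_{\pm n}$ for $m\le n$, and $0$ for $m>n$. Since $J_m=\log(qa_m/a_{m+1})$, we obtain
\[
\{J_m,J_n\}=0,\qquad\ii\{J_m,\vartheta_n\}=\delta_{mn}\quad(\epsilon_n\ne0).
\]

It remains to compute $\beta=\{\vartheta_m,\vartheta_n\}$. Fix $a_1$ and all $|\epsilon_j|$, with $\epsilon_m\epsilon_n\ne0$. By the Jacobi identity, $\beta$ is invariant under the flow of each $\log a_j$. These flows generate a dense subgroup of the torus of phases, so $\beta$ is constant on the torus by Proposition \ref{reg}. The reflection $\eta(z)\to\eta(1/z)$ reverses the sign of (\ref{PB}). It conjugates the matrix of $K$, and hence every $\epsilon_j$. It therefore preserves the torus and changes the sign of $\beta$. Thus $\beta=0$.

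This proves the stated brackets where $\epsilon_m\epsilon_n\ne0$. They extend to all of $\cP$ by continuity and Proposition \ref{reg}.
\end{proof}

The bracket in Theorem \ref{poisson} is that of the Ablowitz-Ladik lattice, and it does not depend on $q$. It accounts for the resemblance observed in \cite{TS}.

\begin{corollary}
Let $\mathsf t=e^\hbar$ with $\hbar<0$, and fix $\varepsilon>0$. The invariant tori in $\cP$ that satisfy the Bohr-Sommerfeld conditions $J_n\in|\hbar|\mathbb Z$ are indexed by partitions, through $J_n=|\hbar|(\lambda_n-\lambda_{n+1})$. On the torus of $\lambda$, every $I_k$ equals the Macdonald eigenvalue (\ref{Mac}).
\end{corollary}

\begin{proof}
On $\cP$ the $J_n$ are nonnegative and summable. Under the conditions only finitely many are nonzero, and every such sequence occurs by Theorem \ref{main} and Proposition \ref{reg}. By (\ref{aJ}) we have $a_n=\varepsilon q^{n-1}\mathsf t^{-\lambda_n}$, so (\ref{Imain}) becomes (\ref{Mac}).
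\end{proof}

\end{document}
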